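\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hm}{{\mathcal H}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Separating sets and Poincar\'e inequalities]
{Separating sets determine the Poincar\'e exponent\\ of a subanalytic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that a closed connected subanalytic set, with its inner
  metric and a subanalytic volume density, satisfies a scale-invariant
  Poincar\'e inequality as soon as its measure is doubling. For $p>1$
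  the $p$--Poincar\'e inequality holds exactly when $p$ exceeds a
  rational number which measures how thin a separating set can be.
  This number is an integer for complex algebraic varieties, and we
  compute it for polynomial weights on $\R^N$.
\end{abstract}

\maketitle

\section{Introduction}

A metric measure space is called a ``PI space'' if its measure is
doubling and if, for some $p$, a $p$--Poincar\'e inequality holds on
all its balls with uniform constants. Much of first order analysis
extends to such spaces (Heinonen--Koskela \cite{HK}, Cheeger
\cite{Ch}), and the value of $p$ matters. On a complete Riemannian
manifold, for instance, the case $p=2$ is equivalent to two-sided
Gaussian bounds for the heat kernel (Grigor'yan \cite{Gri},
Saloff-Coste \cite{SC}). We ask which algebraic, or more generally
subanalytic, sets are PI spaces for the inner metric, and for which
$p$.

To our knowledge this has been answered only under extra geometric
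hypotheses. There are results for polyhedral complexes (\cite[Section
6]{HK}, Pivarski--Saloff-Coste \cite{PS}), for area-minimizing
hypersurfaces (Bombieri--Giusti \cite{BG}) and for Ahlfors regular,
linearly locally contractible manifolds (Semmes \cite{Se}). A.~and
G.~Valette \cite{VV} proved a global Poincar\'e inequality on bounded
subanalytic domains, and Gromov \cite{Gro} bounded the number of small
eigenvalues of a semialgebraic set, but these results do not give
uniform constants on balls. Nor can one reduce to polyhedra: even a
normal complex surface germ may be cut in two by a ``separating set''
too thin to exist in a metric cone (Birbrair--Fernandes \cite{BF},
Birbrair--Fernandes--Neumann \cite{BFN}).

We answer the question here for all $p>1$. Our main result, Theorem
\ref{th:main}, says that every doubling subanalytic set $X$ is a PI
space, and that there is a rational number $\sigma(X)\ge1$ such that,
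for $p>1$,
$$X\text{ satisfies the $p$--Poincar\'e inequality}
\quad\Longleftrightarrow\quad p>\sigma(X)\,.$$
The set may be unbounded and the measure may carry a subanalytic
weight. Every rational number $\ge1$ occurs. For complex varieties
$\sigma(X)$ is an integer, so the inequality for $p=2$ implies it for
every $p>1$. We do not decide whether the inequality for $p=1$ always
holds when $\sigma(X)=1$.

The number $\sigma(X)$ is defined by separating sets, which we allow
at all locations and scales: it is the largest codimension, measured
by volumes of tubes, of a set which divides a ball into two large
parts. For $p=1$, Caputo and Cavallucci \cite{CC} characterize the
Poincar\'e inequality in doubling spaces by the sizes of separating
sets. It is easy to see that thin separating sets are an obstruction
for any $p$. The work lies in showing that on a subanalytic set there
is no other obstruction.

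\section{Separating sets}

``Subanalytic'' will always mean globally subanalytic. This includes
semialgebraic sets and compact subanalytic sets. A \emph{subanalytic
space} is a closed connected subanalytic set $X\subset\R^N$ of
dimension $k\ge1$, together with its inner metric $d$ (the infimum of
lengths of paths in $X$) and a measure $\mu=w\,\Hm^k|_X$, where
$w\ge0$ is a subanalytic function and $\Hm^k$ is Hausdorff measure.

For an open ball $B=B(x,r)$ we put $\lambda B=B(x,\lambda r)$. The
space is \emph{doubling} if $0<\mu(2B)\le C\mu(B)<\infty$ for a
constant $C$ and all balls $B$. We write $u_B$ for the mean of a
function $u$ on $B$, $\osc(u,B)$ for the mean of $|u-u_B|$ on $B$, and
$$|\nabla u|(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)}\,.$$
The space satisfies the \emph{$p$--Poincar\'e inequality}, for a
given $p\ge1$, if there are $C,\lambda\ge1$ such that
$$\osc(u,B)\le Cr\,\bigl((|\nabla u|^p)_{\lambda B}\bigr)^{1/p}$$
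for all Lipschitz functions $u$ and all balls $B=B(x,r)$.

\begin{definition}
  Let $X$ be doubling. A closed set $Y\subset X$ is a
  \emph{$(\lambda,\theta)$--separating set} of the ball $B=B(x,r)$ if
  \begin{itemize}
  \item $\lambda B\setminus Y$ is the disjoint union of two open sets
    $A_0$ and $A_1$,
  \item $\mu(A_i\cap B)\ge\theta\mu(B)$ for $i=0,1$.
  \end{itemize}
  Its \emph{tubes} are the sets $Y_t=\{y\in\lambda B~|~d(y,Y)\le t\}$.
  We say $X$ has \emph{property $(S_s)$} if there is $\lambda\ge1$,
  and for each $\theta>0$ a constant $c>0$, such that
  $$\mu(Y_t)\ge c\,(t/r)^s\mu(B)\qquad(0<t\le r)$$
  for all $(\lambda,\theta)$--separating sets of all balls. The
  \emph{separation exponent} $\sigma(X)\in[1,\infty]$ is the infimum of
  the $s\ge1$ for which $(S_s)$ holds.
\end{definition}

\begin{proposition}[Lipschitz invariance]\label{prop:lip}
  Doubling is unaffected if $d$ is replaced by a bi-Lipschitz
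  equivalent metric. For doubling spaces the same is true of the
  $p$--Poincar\'e inequality and of $(S_s)$.
\end{proposition}
\begin{proof}
  Let $d/L\le d'\le Ld$, and denote $d'$--balls by $B'$. The first two
  statements follow from $B(x,r/L)\subset B'(x,r)\subset B(x,Lr)$. For
  the third, a $(\lambda L^2,\theta)$--separating set of $B'(x,r)$ is a
  $(\lambda,\theta')$--separating set of $B(x,Lr)$, where $\theta'>0$
  depends only on $\theta$, $L$ and the doubling constant. Its tube of
  radius $t$ for $d'$ contains its tube of radius $t/L$ for $d$.
\end{proof}

A subset of $\R^N$ is \emph{$M$--quasiconvex} if any two of its points
$x,y$ are joined in it by a path of length at most $M|x-y|$. The next
proposition is the normal embedding theorem of Birbrair and Mostowski
\cite{BM}. We include a proof since our sets need not be compact.

\begin{proposition}\label{prop:embed}
  Every subanalytic space is bi-Lipschitz homeomorphic, by a measure
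  preserving map, to a quasiconvex subanalytic space equipped with the
  Euclidean metric.
\end{proposition}
\begin{proof}
  By Kurdyka--Parusi\'nski \cite{KP}, the members of a subanalytic
  family of sets are unions of a bounded number of $M$--quasiconvex
  subanalytic sets, for some $M$. Write $X=X^1\cup\dots\cup X^l$ in
  this way. Taking closures, we may assume the $X^i$ are closed. Let
  $d'(x,y)$ be the infimum of $\sum|x_j-x_{j+1}|$ over chains from $x$
  to $y$ in which consecutive points lie in a common $X^i$. Chains
  with at most $l$ steps suffice, so $d'$ is a subanalytic metric, and
  $d'\le d\le Md'$. The map
  $$\Phi(x)=\bigl(x,d'(x,X^1),\dots,d'(x,X^l)\bigr)$$
  is subanalytic, is Lipschitz for $d$, and has closed image. If
  $x,z\in X^i$ then $d'(x,y)\le|x-z|+d'(z,y)\le|x-y|+2d'(y,z)$. Taking
  the infimum over $z$ gives $d'(x,y)\le3|\Phi(x)-\Phi(y)|$. So $\Phi$
  is bi-Lipschitz and $\Phi(X)$ is quasiconvex. By the area formula
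  $\Phi_*\mu$ has a subanalytic density.
\end{proof}

\begin{proposition}\label{prop:nec}
  If a doubling subanalytic space $X$ satisfies the $p$--Poincar\'e
  inequality, then $\sigma(X)\le p$.
\end{proposition}
\begin{proof}
  Let $\lambda$ be as in the inequality and let $Y$ be a
  $(\lambda+1,\theta)$--separating set of $B=B(x,r)$. For $t\le r$ put
  $u=\min(1,d(\cdot,A_0)/t)$. A path of length at most $t$ starting in
  $(A_1\cap\lambda B)\setminus Y_t$ stays in $(\lambda+1)B$ and misses
  $Y$, so it does not reach $A_0$. Thus $u=1$ on this open set, while
  $u=0$ on $A_0$. Hence $|\nabla u|$ vanishes on $\lambda B\setminus
  Y_t$, and it is at most $1/t$ everywhere. Either
  $\mu(Y_t)\ge\theta\mu(B)/2$, or
  $$\theta/2\le\osc(u,B)\le C\,\frac rt
  \left(\frac{\mu(Y_t)}{\mu(B)}\right)^{1/p}.$$
  In both cases we have the bound required for $(S_p)$.
\end{proof}

\section{Separating sets in blow-ups}

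In this section $X$ is a doubling subanalytic space. By Propositions
\ref{prop:lip} and \ref{prop:embed} we may assume that it is
$M$--quasiconvex and use the Euclidean metric. We regard $\mu$ as a
measure on $\R^N$.

We fix a nonprincipal ultrafilter on the positive integers. Limits in
$n$, and the phrase ``for almost all $n$'', refer to it. ``Definable''
means definable in the o-minimal structure $\R_{\rm an,exp}$. Besides
cell decomposition, stratification and uniform finiteness (see
\cite{DM}) we use four facts.
\begin{itemize}
\item[(F1)] If $f\ge0$ is subanalytic, the set of $b$ for which $\int
  f(b,y)\,dy$ is finite is subanalytic. On this set the integral is a
  polynomial in subanalytic functions and logarithms of positive
  subanalytic functions, so it is definable (Comte--Lion--Rolin
  \cite{CLR}).
\item[(F2)] If $f(b,\tau)$ is subanalytic, with $\tau\in\R$, its domain
  has a finite subanalytic partition on each piece of which
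  $f=A(b)|\tau-\zeta(b)|^\gamma U(b,\tau)$. Here $\gamma\in\Q$, the
  functions $A,\zeta,U$ are subanalytic, and $U$ lies between two
  positive constants (the preparation theorem, \cite{LR}).
\item[(F3)] If $E\subset\R^i\times\R^j$ is definable and $b_n\in\R^j$,
  then the set of $x\in\R^i$ with $(x,b_n)\in E$ for almost all $n$ is
  definable (Marker--Steinhorn \cite{MS}). In particular, a pointwise
  limit of functions from a definable family is definable.
\item[(F4)] In a definable family of subsets of $[0,1]^k$ of dimension
  less than $k$, the $\rho$--neighborhoods have volume $O(\rho)$,
  uniformly as $\rho\to0$ (see Yomdin--Comte \cite[Chapter 5]{YC}).
\end{itemize}

\begin{definition}
  Given $x_n\in X$ and $r_n>0$, put $X_n=(X-x_n)/r_n$ and let $\mu_n$
  be the image of $\mu$ on $X_n$, normalized by $\mu_n(B(0,1))=1$. The
  corresponding \emph{blow-up} of $X$ is the pair $(Z,\nu)$, where
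  $$Z=\{z\in\R^N~|~\lim\dist(z,X_n)=0\}$$
  and $\nu$ is the weak limit of the $\mu_n$.
\end{definition}

The points $x_n$ and scales $r_n$ are arbitrary. The set $Z$ is closed,
$M$--quasiconvex, and definable by (F3). Since $\mu$ is doubling,
$\nu$ is locally finite, has support $Z$, and is doubling on $Z$ with
a constant depending only on $X$.

\begin{lemma}\label{le:alpha}
  For each $z\in Z$ the limit
  $$\alpha(z)=\lim_{\tau\to0^+}\frac{\log\nu(B(z,\tau))}{\log\tau}$$
  exists and is rational. The function $\alpha$ is definable, so it
  takes finitely many values.
\end{lemma}
\begin{proof}
  Put $V(z,\tau)=\lim\mu_n(B(z,\tau))$. This function is positive and
  finite, and it is definable by (F1) and (F3). Since
  $V(z,\tau/2)\le\nu(B(z,\tau))\le V(z,\tau)$, it suffices to prove
  that $\log V(z,\tau)/\log\tau$ has a rational limit for each $z$.

  Call a sequence of functions \emph{tame} if it has the form
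  $f_n(\tau)=f(b_n,\tau)$ with $f$ subanalytic. Tame sequences form a
  ring which contains all sequences of constants. Say that a statement
  holds \emph{near $0$} if, for each sufficiently small $\tau>0$, it
  holds for almost all $n$.

  Let $f_n$ be tame. By (F3), a single piece of the partition in (F2)
  contains $(b_n,\tau)$ near $0$. Put $\zeta_n=\zeta(b_n)$. Near $0$,
  the number $|\tau-\zeta_n|$ is within a factor $2$ of $\tau$ if
  $\lim\zeta_n=0$, and of $|\zeta_n|$ otherwise. So near $0$
  \begin{equation}\label{eq:prep}
    f_n(\tau)=c_n\tau^\gamma W_n(\tau)\,,
  \end{equation}
  where $c_n\in\R$, $\gamma\in\Q$, and $W_n$ is tame with values in a
  fixed compact subinterval of $(0,\infty)$. The logarithm is
  subanalytic on that interval. Thus if $f_n>0$, then near $0$ the
  function $\log f_n$ is $\gamma\log\tau$ plus a tame sequence.

  By (F1) it follows that near $0$ the function $\mu_n(B(z,\tau))$ is
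  a polynomial in $\log\tau$ with tame coefficients. Applying
  \eqref{eq:prep} to these coefficients, we get
  $$\mu_n(B(z,\tau))=\sum_jc_{j,n}\tau^{\gamma_j}W_{j,n}(\tau)(\log\tau)^j\,.$$
  Divide by $\max_j|c_{j,n}|$ and take the limit. The result is
  $G(\tau)=\sum_je_j\tau^{\gamma_j}W_j(\tau)(\log\tau)^j$, where the
  $e_j$ are not all zero and the $W_j$ lie between positive constants.
  Among the nonzero terms with least $\gamma_j$, the one with largest
  $j$ dominates the sum as $\tau\to0$. So $G(\tau)\ne0$ for small
  $\tau$, and $V(z,\cdot)$ is a positive multiple of $G$ there. Hence
  $\alpha(z)$ is this $\gamma_j$.
\end{proof}

\begin{definition}
  A \emph{cut} of the blow-up $(Z,\nu)$ is a nonempty $C^1$ submanifold
  $S$ of $\R^N$ such that
  \begin{itemize}
  \item for some open $W\subset\R^N$ we have $Z\cap W=F_0\cup F_1$,
    where the $F_i$ are closed in $W$ and $F_0\cap F_1=S$,
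  \item $S$ is nowhere dense in $F_0$ and in $F_1$,
  \item $\alpha$ is constant on $S$.
  \end{itemize}
  Its \emph{codimension} is the rational number $\alpha|_S-\dim S$.
\end{definition}

\begin{proposition}\label{prop:cut}
  The codimension of a cut is at most $\sigma(X)$.
\end{proposition}
\begin{proof}
  Put $a=\dim S$, take $\beta<\alpha|_S$, and suppose $(S_s)$ holds
  with constant $\lambda$. The closed sets
  $\{z\in S~|~\nu(B(z,t))\le t^\beta\text{ for all }t<1/l\}$,
  $l=1,2,\dots$, cover $S$. By Baire's theorem we may shrink $W$ so
  that one of them is all of $S$. Choose $z\in S$ and $r>0$ with
  $B(z,4\lambda r)\subset W$, and points $z_n\in X_n$ tending to $z$.

  As in \cite{BFN}, we separate by a conflict set. Put
  $h=\dist(\cdot,F_0)-\dist(\cdot,F_1)$ and $Y^n=X_n\cap\{h=0\}$. On
  $Z\cap W$ the function $h$ vanishes exactly on $S$, and it takes both
  signs on $Z\cap B(z,r/2)$. Since $\nu$ has support $Z$, there is
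  $\theta>0$ such that $Y^n$ is a $(\lambda,\theta)$--separating set of
  $B(z_n,r)$ in $X_n$ for almost all $n$.

  The compact set $S'=S\cap\overline B(z,3\lambda r)$ is covered by
  $O(t^{-a})$ balls of radius $t$ centered on $S$. Every limit of points
  of $Y^n\cap\overline B(z,3\lambda r)$ lies in $S'$. So, for fixed
  small $t$ and almost all $n$, the concentric closed balls of radius
  $3t$ cover the tube $Y^n_t$. Thus $\lim\mu_n(Y^n_t)=O(t^{\beta-a})$ as
  $t\to0$. Property $(S_s)$ is invariant under rescaling, so this limit
  is at least a positive multiple of $t^s$. Hence $s\ge\beta-a$.
\end{proof}

The next theorem is the main step.

\begin{theorem}\label{th:cut}
  If $X$ does not satisfy the $p$--Poincar\'e inequality, then some
  blow-up of $X$ has a cut of codimension at least $p$.
\end{theorem}

We need two lemmas. The first says that functions of very small energy
take only finitely many values in the limit. It is close in spirit to
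the eigenvalue bound of \cite{Gro}. The difficulty is that $X_n$ may
collapse to a set of lower dimension, and we avoid it by using measure
preserving parametrizations.

\begin{lemma}\label{le:values}
  Let $(Z,\nu)$ be a blow-up, $D=B(0,\Lambda)$ a ball, and $u_n$
  Lipschitz functions on $X_n$ with $\lim\int_D|\nabla u_n|\,d\mu_n=0$.
  Then there are finitely many measures $\nu^l$ on $\overline D$, values
  $c_l\in[-\infty,\infty]$, and a definable $C^2$ stratification of
  $\R^N$ compatible with $Z$ and $D$, such that:
  \begin{enumerate}
  \item[(i)] the image of $\mu_n|_D$ under $y\mapsto(y,u_n(y))$ converges
    weakly to $\sum_l\nu^l\otimes\delta_{c_l}$ on $\overline
    D\times[-\infty,\infty]$;
  \item[(ii)] on each stratum $S$, each $\nu^l$ either vanishes or has the
    same null sets as $\Hm^{\dim S}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Up to a null set, $X$ is a finite disjoint union of graphs of
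  subanalytic $C^1$ maps over open subsets of coordinate $k$--planes.
  We treat each graph separately. Let $\mu'_n$ be the part of
  $\mu_n|_D$ on the rescaled graph and $m_n$ its mass. The $m_n$ are
  bounded, and we may discard the graph if $\lim m_n=0$.

  Let $f$ be the density of the projection of $\mu'_n/m_n$ to $\R^k$.
  Put $f_i(y_1,\dots,y_i)=\int f\,dy_{i+1}\cdots dy_k$, so $f_0=1$. For
  $\xi\in I=(0,1)^k$ let $y_1,\dots,y_k$ be, in turn, the least
  solutions of
  $$\int_{-\infty}^{y_i}f_i(y_1,\dots,y_{i-1},t)\,dt
  =\xi_i\,f_{i-1}(y_1,\dots,y_{i-1})\,.$$
  This is the Knothe--Rosenblatt map \cite{Kn}. It is defined almost
  everywhere and carries Lebesgue measure to $f\,dy$. Lift it to the
  graph, and give it the value $0$ on the null set where this does not
  define a point of $X_n\cap D$. We obtain maps $\phi_n\colon I\to
  X_n\cap D$ which carry Lebesgue measure to $\mu'_n/m_n$. All the
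  integrals used are multiple integrals of subanalytic functions with
  parameters, so by (F1) the $\phi_n$ belong to one definable family.
  By (F3) their pointwise limit $\phi$ is definable.

  Let $O$ be the set of $\xi\in I$ for which there is $\rho>0$ such that
  $\phi_n$ is $\rho^{-1}$--Lipschitz on $B(\xi,\rho)\subset I$ for
  almost all $n$. It is open, and definable by (F3). We claim it is
  dense. On each coordinate line the components of $\phi_n$ are bounded
  by $\Lambda$ and piecewise monotone, with a bounded number of pieces.
  So $\int_I|D\phi_n|$ is bounded, where $D\phi_n$ is the derivative on
  the open set of full measure on which $\phi_n$ is $C^1$. Given a cube
  $Q\subset I$, we can therefore choose $L$ such that the open subset of
  $Q$ where $\phi_n$ is $C^1$ and $|D\phi_n|<L$ has at least half the
  volume of $Q$. By (F4), applied to its boundary, this subset contains
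  a ball of radius independent of $n$. The limit of the centers lies in
  $O\cap Q$, which proves the claim.

  Being definable, $O$ has full measure in $I$ and finitely many
  components $O_l$. On a ball $Q\subset O$ on which almost all $\phi_n$
  are $L$--Lipschitz, $\phi_n$ tends uniformly to $\phi$, and
  $$\int_Q|\nabla(u_n\circ\phi_n)|\le L\int_I|\nabla u_n|\circ\phi_n
  \le\frac L{m_n}\int_D|\nabla u_n|\,d\mu_n\longrightarrow0\,.$$
  By the Euclidean Poincar\'e inequality $u_n\circ\phi_n$ converges in
  measure on $Q$ to a constant in $[-\infty,\infty]$. Overlapping balls
  give the same constant, so we have one constant $c_l$ for each $O_l$.
  Let $\nu^l$ be $\lim m_n$ times the image under $\phi$ of Lebesgue
  measure on $O_l$. Collecting these measures for all the graphs gives
  (i).

  Up to a null set, each $O_l$ is a finite union of disjoint definable
  open sets $P$ on which $\phi$ is $C^1$ of constant rank. Choose a
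  stratification, satisfying the frontier condition, which is
  compatible with $Z$, $D$ and all the $\phi(P)$. If the rank on $P$ is
  $a$, then $\dim\phi(P)=a$, and strata of smaller dimension have null
  preimage in $P$. A stratum $S\subset\phi(P)$ of dimension $a$ is open
  in $\phi(P)$, so $\phi$ restricts to a submersion of an open subset of
  $P$ onto $S$. This gives (ii).
\end{proof}

\begin{lemma}\label{le:normal}
  Let $S\ne T$ be strata of a definable $C^2$ stratification, with
  $S\subset\overline T$. For $\Hm^{\dim S}$--almost every $z\in S$ and
  all sufficiently small $r>0$ there is $y\in T$ with
  $|y-z|=\dist(y,S)=r$.
\end{lemma}
\begin{proof}
  Let $N_z$ be the affine normal space to $S$ at $z$, and put
  $\delta(z)=\dist(z,T\cap N_z)$. If this definable function were
  positive on an open subset of $S$, it would be bounded away from zero
  on a smaller one. A thin tubular neighborhood of that subset would
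  then miss $T$, which is impossible. So $\delta=0$ outside a set of
  lower dimension. If $\delta(z)=0$, the definable set of distances
  from $z$ to points of $T\cap N_z$ contains an interval $(0,r_0)$.
  Finally, $z$ is the point of $S$ nearest to $y$ whenever $y\in N_z$ is
  close enough to $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cut}]
  We first choose the blow-up. Put $\Lambda=M+3$ and $D=B(0,\Lambda)$.
  For a Lipschitz function $u$ on $X$ and $\epsilon>0$, put $g=|\nabla
  u|+\epsilon$ and
  $$K=\sup_{B=B(x,r)}\frac{\osc(u,B)}{r\,((g^p)_{\Lambda B})^{1/p}}\,.$$
  This is finite because $\epsilon>0$. Since the Poincar\'e inequality
  fails, for each $n$ we can choose $u$ and $\epsilon$ with $K=K_n\ge
  n$, and then a ball $B(x_n,r_n)$ on which the quotient is at least
  $K_n/2$. These balls define a blow-up $(Z,\nu)$.

  Transport $u$ and $r_ng$ to $X_n$. After adding a constant to the
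  first and multiplying both by a constant, we get functions $u_n$ and
  $g_n\ge|\nabla u_n|$ such that $u_n$ has mean $0$ on $B(0,1)$ and
  $\osc(u_n,B(0,1))=1$. Put $\kappa_n=K_n^pg_n^p\,\mu_n|_D$. Our choice
  of ball gives $\kappa_n(D)\le2^p\mu_n(D)$, which is bounded. So the
  $\kappa_n$ have a finite weak limit $\kappa$, and $\int_D|\nabla
  u_n|\,d\mu_n\to0$. The definition of $K_n$ gives
  \begin{equation}\label{eq:osc}
    \osc(u_n,B)\le r\left(\frac{\kappa_n(\Lambda B)}{\mu_n(B)}\right)^{1/p}
  \end{equation}
  for every ball $B$ of radius $r$ centered on $X_n$ with $\Lambda
  B\subset D$.

  We claim the $u_n$ are uniformly integrable on $B(0,1)$. Let
  $\rho<1/\Lambda$, and let $B_i$ be the balls of radius $\rho$ about
  the points of a maximal $\rho$--separated subset of $X_n\cap B(0,1)$.
  The balls $\Lambda B_i$ have bounded overlap, so by \eqref{eq:osc} and
  the inequality $x^{1/p}\le1+x$,
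  $$\sum_i\int_{B_i}|u_n-(u_n)_{B_i}|\,d\mu_n
  \le\rho\sum_i\bigl(\mu_n(B_i)+\kappa_n(\Lambda B_i)\bigr)\le C\rho\,.$$
  Any two centers are joined by a path of length at most $2M$ in
  $X_n\cap B(0,M+1)$. Applying \eqref{eq:osc} to a chain of balls of
  radius $2\rho$ along it shows that the means $(u_n)_{B_i}$ differ by
  at most a constant $C(\rho)$. As $u_n$ has mean zero, these means are
  bounded independently of $n$. So on $B(0,1)$ the function $u_n$ is
  within $C\rho$ in $L^1(\mu_n)$ of a function with a bound depending
  only on $\rho$. This proves the claim.

  Now apply Lemma \ref{le:values}. The values $c_l$ with
  $\nu^l(\overline B(0,1))>0$ are not all equal. Otherwise $u_n$ would
  tend in measure to a constant on $B(0,1)$, and uniform integrability
  would give $\osc(u_n,B(0,1))\to0$. Between two of these values choose
  real numbers $t_0<t_1$ such that no $c_l$ lies in $[t_0,t_1]$. On $D$
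  we then have $\nu=\nu_0+\nu_1$, where
  $$\nu_0=\sum_{c_l<t_0}\nu^l\,,\qquad\nu_1=\sum_{c_l>t_1}\nu^l\,.$$
  On any ball, the integral of $|u_n-c|$, for any constant $c$, is at
  least $t_1-t_0$ times the smaller of the measures of $\{u_n<t_0\}$ and
  $\{u_n>t_1\}$ in that ball. Let $z\in Z\cap D$, and apply this and
  \eqref{eq:osc} to $B(z_n,2r)$, where $z_n\in X_n$ tends to $z$. Using
  doubling, we get for all small $r$
  \begin{equation}\label{eq:limit}
    \min_{i=0,1}\frac{\nu_i(B(z,r))}{\nu(B(z,r))}
    \le Cr\left(\frac{\kappa(B(z,3\Lambda r))}{\nu(B(z,r))}\right)^{1/p}.
  \end{equation}
  Also, if $S$ is a stratum of dimension $a$, differentiation of the
  finite measure $\kappa$ with respect to $\Hm^a|_S$ gives
  \begin{equation}\label{eq:kappa}
    \kappa(B(z,r))=O(r^a)\quad\text{as $r\to0$, for
      $\Hm^a$--almost every $z\in S$.}
  \end{equation}

  We make two observations about a stratum $S\subset Z\cap D$ of
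  dimension $a$.

  \emph{If $S$ is not open in $Z$ then $\nu(S)=0$.} Indeed, $S$ then
  lies in the closure of another stratum of $Z$. By Lemma
  \ref{le:normal} and doubling, for $\Hm^a$--almost every $z\in S$ the
  complement of $S$ carries a fixed fraction of $\nu(B(z,2r))$ for all
  small $r$. So the $\nu$--density points of $S$ form an $\Hm^a$--null
  set, which is $\nu$--null by Lemma \ref{le:values}(ii). The
  Lebesgue--Besicovitch density theorem gives $\nu(S)=0$.

  \emph{If $S$ is open in $Z$ then $\nu_0(S)=0$ or $\nu_1(S)=0$.}
  Otherwise, by Lemma \ref{le:values}(ii), both ratios
  $\nu_i(B(z,r))/r^a$ have positive finite limits at almost every $z\in
  S$. The left side of \eqref{eq:limit} then has a positive limit, while
  the right side is $O(r)$ by \eqref{eq:kappa}.

  Let $F_i$ be the support of $\nu_i$ in $D$. It is the closure in $D$
  of a union of strata open in $Z$, and no such stratum lies in both
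  $F_0$ and $F_1$. The sets $F_i$ cover $Z\cap D$ and both meet
  $\overline B(0,1)$. By quasiconvexity a path in $Z\cap D$ joins them,
  so $Y=F_0\cap F_1$ is nonempty. It is a union of strata. Let $S$ be
  one of largest dimension $a$. By the frontier condition $Y$ coincides
  with $S$ near each point of $S$. For $i=0,1$ the stratum $S$ lies in
  the closure of a stratum $T_i\subset F_i\setminus Y$.

  By Lemma \ref{le:normal}, for almost every $z\in S$ and all small $r$
  there are points $y_i\in T_i$ with $|y_i-z|=\dist(y_i,Y)=r$. Every
  point of $Z\cap B(y_i,r/M)$ is joined to $y_i$ by a path in
  $(Z\cap D)\setminus Y$, so it lies in $F_i\setminus Y$, where
  $\nu=\nu_i$. By doubling, the left side of \eqref{eq:limit} therefore
  stays away from zero as $r\to0$. With \eqref{eq:kappa} this gives
  $$\nu(B(z,r))=O(r^{a+p})\,.$$
  Hence $\alpha\ge a+p$ almost everywhere on $S$. By Lemma
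  \ref{le:alpha}, $\alpha$ is constant on some nonempty open subset of
  $S$. That subset is a cut of codimension at least $p$.
\end{proof}

\section{The critical exponent}

Blow-ups below are those of any quasiconvex model of $X$, as in
Proposition \ref{prop:embed}.

\begin{theorem}\label{th:main}
  Let $X$ be a doubling subanalytic space. Then $\sigma(X)$ is finite
  and rational. For $p>1$ the $p$--Poincar\'e inequality holds on $X$ if
  and only if $p>\sigma(X)$. Moreover, $\sigma(X)$ is the maximum of $1$
  and the codimensions of the cuts in the blow-ups of $X$.
\end{theorem}
\begin{proof}
  The blow-ups have a common doubling constant $C$, so
  $\alpha\le\log_2C$ on all of them. By Theorem \ref{th:cut} the
  Poincar\'e inequality holds for all large $p$, so $\sigma=\sigma(X)$
  is finite by Proposition \ref{prop:nec}. The same proposition shows
  that the inequality fails for $1\le p<\sigma$. It holds for $p>\sigma$
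  by Theorem \ref{th:cut} and Proposition \ref{prop:cut}. Since no cut
  has codimension greater than $\sigma$, this proves the theorem if
  $\sigma=1$.

  Suppose $\sigma>1$. Keith and Zhong \cite{KZ} proved that a complete
  doubling space which satisfies the $p$--Poincar\'e inequality for some
  $p>1$ also satisfies it for a smaller exponent. So the inequality
  fails for $p=\sigma$. Theorem \ref{th:cut} now gives a cut of
  codimension at least $\sigma$, hence equal to $\sigma$. This
  codimension is rational by Lemma \ref{le:alpha}.
\end{proof}

\begin{example}
  Every rational number greater than $1$ is the separation exponent of
  a semialgebraic subset of the plane with Lebesgue measure. For
  rational $\beta\ge1$ take
  $$X=\{(x,y)~|~|x|\le1,\ |y|\le|x|^\beta\}\,.$$
  A ball of radius $r\le1$ about $(x,y)$ has area comparable to
  $r\min(r,(|x|+r)^\beta)$. So $X$ is doubling and $\alpha\le1+\beta$ on
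  all blow-ups. The origin is a cut of codimension $1+\beta$, so
  $\sigma(X)=1+\beta$.

  For rational $0<\beta<1$ take $X=\{(x,y)~|~|y|\le(1+|x|)^\beta\}$. Now
  the area is comparable to $r\min(r,(1+|x|+r)^\beta)$ for all $r$. A
  blow-up is either the closure of a planar Lipschitz domain, whose cuts
  have codimension $1$, or a line whose density is proportional to $1$
  or to $|x-x_0|^\beta$. The last case occurs for $x_n=0$ and
  $r_n\to\infty$. Again $\sigma(X)=1+\beta$.
\end{example}

Recall that $X$ is \emph{Ahlfors $k$--regular} if $\mu(B(x,r))$ is
comparable to $r^k$ for all $r$ up to the diameter of $X$.

\begin{corollary}
  If the subanalytic space $X$ is Ahlfors $k$--regular, then
  $\sigma(X)\in\{1,\dots,k\}$. Thus the $2$--Poincar\'e inequality on $X$
  implies the $p$--Poincar\'e inequality for all $p>1$. This applies to
  every connected complex affine variety of pure positive dimension,
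  with Hausdorff measure.
\end{corollary}
\begin{proof}
  We have $\alpha=k$ on every blow-up other than a point, so the
  codimension of a cut $S$ is $k-\dim S$. For a complex variety the
  degree gives the upper bound for the volume of balls. For the lower
  bound, intersect $X$ with the Euclidean ball of radius $r$ about $x$
  and take the component containing $x$. It has volume at least $cr^k$
  by Lelong's inequality, and inner diameter at most $Cr$ by the result
  of \cite{KP} quoted in Proposition \ref{prop:embed}.
\end{proof}

\begin{example}
  Let $X=\{x^a+y^b+z^c=0\}\subset\C^3$ with $a\le b<c$ and
  $\gcd(a,b)>1$. In \cite{BFN} this surface is divided into two parts of
  positive density at $0$ by a semialgebraic set whose tangent cone lies
  in the $z$--axis. In small balls about $0$ the tubes of this set have
  relative measure $O((t/r)^2)$, for fixed $t/r$ as $r\to0$. So
  $\sigma(X)\ge2$.
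\end{example}

\begin{corollary}
  Let $X\subset\R^N$ be a closed connected subanalytic smooth
  submanifold of positive dimension, with its Riemannian measure. Its
  heat kernel satisfies two-sided Gaussian bounds for all times if and
  only if $X$ is doubling and every cut in every blow-up has codimension
  less than $2$.
\end{corollary}
\begin{proof}
  By \cite{Gri,SC} these bounds are equivalent to doubling together
  with the scale-invariant $L^2$ Poincar\'e inequality. Given doubling,
  the latter is equivalent to our $2$--Poincar\'e inequality
  (Haj\l asz--Koskela \cite{HaK}). Now apply Theorem \ref{th:main}.
\end{proof}

Finally, let $P$ be a nonzero real polynomial on $\R^N$. Call a nonzero
limit of polynomials $y\mapsto c_nP(x_n+r_ny)$, with $x_n\in\R^N$ and
$c_n,r_n>0$, a \emph{limit polynomial} of $P$. Let $m(P)\ge0$ be the
largest order to which a limit polynomial vanishes along a piece of a
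real hypersurface.

\begin{corollary}
  Let $\gamma\ge0$ be rational and $p>1$. The measure $|P|^\gamma dx$ on
  $\R^N$ satisfies the $p$--Poincar\'e inequality if and only if
  $p>1+\gamma\,m(P)$.
\end{corollary}
\begin{proof}
  The polynomials of degree at most $\deg P$ and norm $1$ form a compact
  set. It follows that the measure is doubling, and that its blow-ups
  are the normalized measures $|Q|^\gamma dx$ on $\R^N$, with $Q$ a
  limit polynomial. For these $\alpha(z)=N+\gamma\operatorname{ord}_zQ$.
  Every cut of $\R^N$ is a hypersurface, and a small piece of any
  hypersurface along which $Q$ has constant order $m$ is a cut of
  codimension $1+\gamma m$. So $\sigma=1+\gamma\,m(P)$.
\end{proof}

For instance, $x^2+y^2$ and $x^2+y^4$ both vanish only at the origin of
$\R^2$. The first has $m=0$. The second has $m=4$, since $y^4$ is one
of its limit polynomials.

\end{document}
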